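\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A characterization of the Fourier transform on translation invariant valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\ca{\mathcal{A}}
\def\ce{\mathcal{E}}
\def\ch{\mathcal{H}}
\def\cp{\mathcal{P}}
\def\mm{\mathfrak{m}}
\def\bb{\mathsf{b}}
\def\qed{ Q.E.D.}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a real vector space of dimension $n\geq 3$. Alesker constructed
an isomorphism $\FF_V\colon Val^{sm}(V)\to Val^{sm}(V^*)\otimes Dens(V)$
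which takes the product of smooth valuations to their convolution. We show
that this property alone characterizes it. To leading order, every
bijection with this property equals $\FF_V$ up to a linear change of
variables, a rescaling of the grading, and complex conjugation. No
linearity, continuity, or equivariance is assumed. Among linear maps we
find all the isomorphisms, graded or not. As applications, exactly $2n$
natural transforms satisfy Alesker's theorem, and the two algebras are not
isomorphic over $\RR$. The characterization fails for $n=2$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}
\subsection{An overview of the main results.}

Fix a real vector space $V$ of finite dimension $n$. This article
determines all isomorphisms between the product algebra of valuations on
$V$ and the convolution algebra of valuations on $V^*$. We begin with the
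definitions.

A \emph{valuation} is a complex valued function $\phi$ on the convex
compact subsets of $V$ such that
$\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex.
The translation invariant valuations which are continuous in the Hausdorff
metric form a Banach space on which $GL(V)$ acts. Its smooth vectors form
a Fr\'echet space
$$Val^{sm}(V)=\bigoplus_{k=0}^n Val_k^{sm}(V),$$
graded by the degree of homogeneity. This is a commutative graded algebra
under the product of Alesker \cite{alesker-product}. With $Dens(V)$ the
line of complex Lebesgue measures on $V$, put
$$\ca(V):=Val^{sm}(V^*)\otimes Dens(V),\qquad
\ca_k(V):=Val^{sm}_{n-k}(V^*)\otimes Dens(V).$$
This is a commutative graded algebra under the convolution $\ast$ of Bernig
and Fu \cite{bernig-fu}. For an injective linear map $g\colon W\to V$ write
$(g^*\phi)(K)=\phi(gK)$, and let $\ce:=(-Id)^*$. For $t\in\CC^*$ let
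$\sigma_t$ act in degree $k$ as multiplication by $t^k$.

Our starting point is the main theorem of \cite{alesker-fourier}.

\begin{theorem}[Alesker]\label{T:alesker}
There is an isomorphism of graded topological algebras
$\FF_V\colon Val^{sm}(V)\to\ca(V)$ which commutes with $GL(V)$ and
satisfies the Plancherel type formula
$(\FF_{V^*}\otimes Id)\circ\FF_V=\ce$.
\end{theorem}

Later Kotrbat\'y and Wannerer \cite{kotrbaty-wannerer} computed $\FF_V$ on
highest weight vectors. Faifman and Wannerer \cite{faifman-wannerer}
derived it from the classical Fourier transform and established further
properties of it. These results concern one particular map. The only
uniqueness statement we know of is a remark in \cite{alesker-fourier} on
maps which are linear, continuous, and $GL(V)$-equivariant. Our first
result uses none of these three hypotheses.

\begin{theorem}\label{T:main1}
Let $n\geq 3$. Let $\Phi\colon Val^{sm}(V)\to\ca(V)$ be a bijection of sets
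such that
$$\Phi(\phi\cdot\psi)=\Phi(\phi)\ast\Phi(\psi)\quad\mbox{for all }\phi,\psi.$$
Then there are unique $g\in GL(V)$, $t\in\CC$ with $|t|=1$, and $\tau$,
equal to the identity or to complex conjugation, with the following
property. For every $k$ and every $\phi=\phi_k+\dots+\phi_n$ with
$\phi_l\in Val_l^{sm}(V)$,
$$\Phi(\phi)-t^k\,\FF_V(g^*\tau\phi_k)\in\bigoplus_{l>k}\ca_l(V).$$
In particular, if $\Phi$ takes homogeneous elements to homogeneous ones,
then $\Phi(\phi)=t^k\,\FF_V(g^*\tau\phi)$ for all $\phi\in Val_k^{sm}(V)$.
\end{theorem}

For linear maps we also find all the higher order terms. Let $Der_k$ be the
space of $\CC$-linear derivations of $Val^{sm}(V)$, continuous or not, which
raise the degree by $k$. Each $X\in\mathfrak{gl}(V)$ defines an element of
$Der_0$ by $X\phi:=\frac{d}{ds}\big|_0(e^{sX})^*\phi$.

\begin{theorem}\label{T:main2}
Let $n\geq 3$. Let $\Phi\colon Val^{sm}(V)\to\ca(V)$ be a homomorphism of
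$\CC$-algebras which does not vanish on the Lebesgue measures. Then $\Phi$
is bijective and can be written uniquely as
$$\Phi=\FF_V\circ g^*\circ\sigma_t\circ\exp(D_1+\dots+D_{n-1})$$
with $g\in GL(V)$, $|t|=1$, $D_k\in Der_k$. Every map of this form is an
isomorphism of algebras. The spaces $Der_k$ are as follows.

1) For $1\leq k\leq n-3$, $Der_k$ consists of the finite sums
$$\phi\mapsto\sum_j\psi_j\cdot X_j\phi,\qquad
\psi_j\in Val_k^{sm}(V),\ X_j\in\mathfrak{gl}(V).$$

2) All elements of $Der_{n-2}$ are continuous. Restriction to
$Val_2^{sm}(V)$ maps $Der_{n-2}$ onto the space of continuous linear maps
$Val_2^{sm}(V)\to Val_n^{sm}(V)$. Its kernel consists of the linear maps
$T\colon Val_1^{sm}(V)\to Val_{n-1}^{sm}(V)$ with $\phi\cdot T\phi=0$ for
all $\phi$, extended by zero to the other degrees.

3) $Der_{n-1}$ consists of all linear maps
$Val_1^{sm}(V)\to Val_n^{sm}(V)$, extended by zero.
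\end{theorem}

Both theorems rest on the next one, in which the two spaces may differ and
the map need not be injective or surjective.

\begin{theorem}\label{T:main3}
Let $\dim V,\dim W\geq 3$. Let $\Phi\colon Val^{sm}(V)\to\ca(W)$ be a
homomorphism of graded $\CC$-algebras. Then either $\Phi$ vanishes in all
degrees $\geq 2$, or
$$\Phi=\FF_W\circ g^*\circ\sigma_t$$
for a unique injective linear map $g\colon W\to V$ and a unique $t$ with
$|t|=1$.
\end{theorem}

\begin{corollary}\label{C:main}
1) Let $n\geq 3$. The $GL(V)$-equivariant isomorphisms of algebras
$Val^{sm}(V)\to\ca(V)$ are the maps
$\FF_V\circ\sigma_t\circ\ce^{\epsilon}$ with $t\in\CC^*$,
$\epsilon\in\{0,1\}$. These are also the only graded $SO(n)$-equivariant
ones. Exactly $2n$ families of isomorphisms, natural with respect to
isomorphisms of $n$-dimensional spaces, satisfy the Plancherel type formula.

2) Let $n\geq 2$. The $\RR$-algebras of real elements of $Val^{sm}(V)$ and
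of $\ca(V)$ are not isomorphic.

3) Let $n\geq 3$. Consider the smooth complex $1$-homogeneous functions on
$V\setminus\{0\}$ modulo linear functions. Every linear bijection of this
space which preserves the mixed volume has the form
$f\mapsto t\,f\circ g$ with $g\in GL(V)$, $|\det g|=1$, $t^n=1$.
\end{corollary}

\begin{example}\label{E:sharp}
1) The three theorems are false for $n=2$. In this case $\ca_1(V)$ is the
space of smooth functions on the circle modulo linear ones. The convolution
is given by a multiple of the quadratic form
$\sum_r(1-r^2)\hat f(r)\hat f(-r)$. Changing the sign of $\hat f(\pm2)$
therefore defines a graded automorphism of $\ca(V)$. It is not of the form
$f\mapsto t\,f\circ g$, since a map of that form which fixes
$1,e^{3i\theta},e^{4i\theta}$ is the identity.

2) The map $\Phi$ in Theorem \ref{T:main1} need not be additive. An
invertible valuation can be written uniquely as $c\exp(\phi)$ with
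$c\in\CC^*$ and $\phi=\phi_1+\dots+\phi_n$. Send it to
$c\exp(\phi+\phi_n)$, and fix all the other valuations. This bijection is
multiplicative and fixes every homogeneous valuation, but it is not the
identity.
\end{example}

\begin{remark}
1) Theorem \ref{T:main1} is modelled on the characterization of the
classical Fourier transform by Alesker, Artstein-Avidan, Faifman, and Milman
\cite{aam}, \cite{aafm}. For functions an arbitrary diffeomorphism appears,
whereas for valuations only linear maps do. Our proof has to be different:
every non-invertible element of our algebras is nilpotent, so there is only
one maximal ideal.

2) In \cite[Remark 0.1.4]{alesker-fourier} the number of natural families
is stated, without proof, to be four for all $n>1$. Corollary
\ref{C:main}(1) corrects this for $n\geq 3$. Alesker also observed that
$\FF_V$ does not preserve real valuations. Corollary \ref{C:main}(2) shows
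that no other construction can do so.

3) Corollary \ref{C:main}(3) is related to Schneider's description
\cite{schneider-additive} of the volume preserving Minkowski additive maps
of convex bodies. Here the map need not preserve convexity or reality.
\end{remark}

\subsection{Organization of the article.}

Section \ref{S:background} contains background from linear algebra and
valuation theory. In Section \ref{S:local} we show that homomorphisms from
$\ca(V)$ to certain finite dimensional algebras are evaluations at a point.
Theorem \ref{T:main3} is proved in Section \ref{S:graded}, and the
derivations are computed in Section \ref{S:der}. The remaining statements
are deduced in Section \ref{S:proofs}.

\subsection{Notation.}

$\bullet$ Homomorphisms are unital. No map is assumed to be continuous.

$\bullet$ $S$ -- the unit sphere of a fixed Euclidean metric on $V$.
Functions on $S$ are extended $0$-homogeneously to $V\setminus\{0\}$.

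$\bullet$ $\ch$ -- the smooth positively $1$-homogeneous functions
$V\setminus\{0\}\to\CC$.

$\bullet$ $x^\perp\subset V^*\otimes\CC$ -- the complex linear forms which
vanish at $x\in V$.

$\bullet$ $g^\vee$ -- the dual of a linear map $g$.

$\bullet$ $\ca:=\ca(V)$. From now on the sign $\ast$ is omitted.

\section{Background.}\label{S:background}
\subsection{Linear algebra.}

Let $E$ be a complex vector space with basis $e_1,\dots,e_m$. We use the
double forms $\Lambda^{p,q}(E):=\wedge^pE\otimes\wedge^qE$ (see
\cite{kulkarni}), with the product
$$(\alpha\otimes\beta)(\alpha'\otimes\beta')
=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').$$
The exchange of the two factors is denoted by $z\mapsto z^\sharp$. We
identify $\xi\in E$ with $\xi\otimes1$ and put $q_\xi:=\xi\xi^\sharp$. The
elements $q_\xi$ generate a commutative graded algebra
$R(E)=\bigoplus_k R_k(E)$, where $R_k(E)\subset\Lambda^{k,k}(E)$.

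The space $R_1(E)=Sym^2E$ consists of the quadratic forms on $E^*$. For
$s\in R_1(E)$ and $\xi\neq0$ the following facts are immediate in
coordinates:
\begin{equation}\label{E:rank}
s^2=0\iff s=q_\eta\mbox{ for some }\eta;\qquad
sq_\xi=0\iff\xi\mbox{ divides }s.
\end{equation}
In particular $q_\xi q_\eta\neq0$ exactly when $\xi,\eta$ are independent.

Let $\iota_j,\iota_j^\sharp$ be the contractions with the dual basis in the
first and second factor. Define the Bianchi operators
$\bb:=\sum_j e_j\iota_j^\sharp$ and $\bb^\sharp:=\sum_j e_j^\sharp\iota_j$.
They do not depend on the basis, are compatible with passing to subspaces of
$E$, and vanish on $R(E)$.

\begin{lemma}\label{L:pieri}
Let $1\leq k\leq m$.

1) $\Lambda^{k-1,k}=E^\sharp R_{k-1}+\bb\Lambda^{k-2,k+1}$ and
$\Lambda^{k,k}=R_k\oplus\bb\Lambda^{k-1,k+1}$. The projection
$\rho\colon\Lambda^{k,k}\to R_k$ satisfies $\rho(z^\sharp)=\rho(z)$.

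2) The pairing $R_k\times R_{m-k}\to R_m$ is non-degenerate. Hence if $k<m$,
$z\in R_k$, and $zq_\eta=0$ for all $\eta$, then $z=0$.
\end{lemma}
{\bf Proof.} For $p\leq q\leq m$ let $C^{p,q}$ be the span of the elements
$\xi_1\cdots\xi_p\,\xi_1^\sharp\cdots\xi_q^\sharp$. It is the irreducible
$GL(E)$-module generated by the product of the highest weight vectors of
$\wedge^pE$ and $\wedge^qE$. We have $C^{k,k}=R_k$ and
$C^{k-1,k}=E^\sharp R_{k-1}$.

By Pieri's rule \cite{fulton-harris}, $\Lambda^{p,q}$ is multiplicity free
and isomorphic to $C^{p,q}\oplus\Lambda^{p-1,q+1}$. The operators
$\bb,\bb^\sharp$ are adjoint for the standard Hermitian product, and
$\bb^\sharp\bb-\bb\bb^\sharp=q-p+2>0$ on $\Lambda^{p-1,q+1}$. So $\bb$ is
injective there, and its image is the unique invariant complement of
$C^{p,q}$. For $p=q$ the involution $\sharp$ preserves this complement and
fixes $R_k$. This proves (1). The pairing in (2) is a non-zero equivariant
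pairing of irreducible modules.\qed

\begin{lemma}\label{L:symbol}
Let $1\leq k<m$. Let $p\colon E\to R_k(E)$ be a homogeneous polynomial map
of degree $r$ with $\xi\,p(\xi)=0$ for all $\xi$. If $r\leq1$ then $p=0$. If
$r\geq2$ then $p(\xi)=q_\xi P(\xi)$ for a homogeneous polynomial map
$P\colon E\to R_{k-1}(E)$ of degree $r-2$.
\end{lemma}
{\bf Proof.} By Pieri's rule $Sym^rE^*\otimes R_k$ is the multiplicity free
sum of the modules with highest weights
$$(\underbrace{2,\dots,2}_{k-1},2-j,0,\dots,0,j-r),\qquad
0\leq j\leq\min(2,r).$$
Write $\xi=\sum\xi_ie_i$ and $\omega=q_{e_1}\cdots q_{e_{k-1}}$. Highest
weight vectors for $j=0,1,2$ are
$$\xi_m^r\,\omega q_{e_k},\qquad
\xi_m^{r-1}\,\omega(e_k\xi^\sharp+\xi e_k^\sharp),\qquad
\xi_m^{r-2}\,\omega q_\xi.$$
Multiplication by $\xi$ is equivariant. It does not annihilate the first two
vectors, as one sees at $\xi=e_m$. So its kernel lies in the module
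generated by the third.\qed

\begin{lemma}\label{L:ufd}
Let $E'$ be another finite dimensional complex vector space.

1) Let $p\colon E'\to R_1(E)$ be a homogeneous quadratic map with
$p(\xi)^2\equiv0$ and $p(\xi)p(\eta)\not\equiv0$. Then $p(\xi)=q_{a(\xi)}$
for a linear map $a\colon E'\to E$ of rank at least $2$.

2) Let $\alpha,\beta\colon E'\to E$ be linear maps with
$\alpha(\xi)\wedge\beta(\xi)\equiv0$. If $\beta$ has rank at least $2$, then
$\alpha$ is a scalar multiple of $\beta$.
\end{lemma}
{\bf Proof.} (1) By (\ref{E:rank}) we may choose the basis so that
$q_{e_1},q_{e_2}$ are values of $p$. The matrix entries $p_{11},p_{22}$ are
then linearly independent quadratic forms, and $p_{11}p_{22}=p_{12}^2$. If
$p_{11}$ were square free, it would be proportional to $p_{12}$ and hence to
$p_{22}$. So $p_{11}=a_1^2$ with $a_1$ linear. The relations
$p_{11}p_{jk}=p_{1j}p_{1k}$ now give $p_{1j}=a_1a_j$ with $a_j$ linear, and
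$p_{jk}=a_ja_k$.

(2) We may assume that the components $\beta_1,\beta_2$ are independent.
From $\alpha_1\beta_2=\alpha_2\beta_1$ we get $\alpha_1=\kappa\beta_1$. Then
$\alpha_j\beta_1=\alpha_1\beta_j$ gives $\alpha_j=\kappa\beta_j$.\qed

\subsection{Valuations and double forms.}

For $f\in\ch$ define $[f]\in\ca_1$ by $[f](K)=\int_Sf\,dS_{n-1}(K,\cdot)$,
where $S_{n-1}$ is the surface area measure. Let $A\subset V^*$ be a smooth
convex body of positive curvature, with support function $h_A$. Such
functions span $\ch$. Convolution with $vol(\bullet+A)\otimes vol^{-1}$
takes $a$ to $a(\bullet+A)$ \cite{bernig-fu}, and hence
$$[h_A]\,a=\frac{d}{ds}\Big|_0a(\bullet+sA).$$
So $[f_1]\cdots[f_k]$ is $n!/(n-k)!$ times the mixed volume
$MV(\bullet[n-k],f_1,\dots,f_k)$. We need the following result of Knoerr,
which was found independently by van Handel.

\begin{theorem}[{\cite[Theorem 1.3]{knoerr}}]\label{T:knoerr}
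Every smooth translation invariant valuation is a finite linear combination
of mixed volumes with smooth bodies of positive curvature. Equivalently,
the elements $[f]$, $f\in\ch$, generate the algebra $\ca$.
\end{theorem}

The surjection $\ch\to\ca_1$ is continuous by the closed graph theorem, and
therefore open. For $a\in\ca_k$ we have $a[h_A]^{n-k}=(n-k)!\,a(A)$. Thus
the pairing $\ca_k\times\ca_{n-k}\to\ca_n\simeq\CC$ is non-degenerate. We
refer to this as Poincar\'e duality.

Let $g\colon W\to V$ be injective. By
\cite[Sections 3.2, 3.4, and Theorem 6.2.1]{alesker-fourier}, the
pushforward $g^\vee_*\colon\ca(V)\to\ca(W)$ is a graded homomorphism which
replaces $A$ by $g^\vee A$ in $vol(\bullet+A)\otimes vol^{-1}$, and it
corresponds to $g^*$ under the Fourier transform. Thus
\begin{equation}\label{E:push}
g^\vee_*[f]=[f\circ g],\qquad \FF_W\circ g^*=g^\vee_*\circ\FF_V.
\end{equation}

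Next we recall the description of $\ca$ by differential forms. Versions of
it appear in \cite{bernig-fu}, \cite{faifman-wannerer}, \cite{berndtsson}.
The commuting operators $d=\sum dx_i\,\partial_i$ and
$d^\sharp=\sum dx_i^\sharp\,\partial_i$ act on smooth maps from
$V\setminus\{0\}$ to $\Lambda^{p,q}(V^*\otimes\CC)$. The Hessian of a
function $f$ is $Hf:=dd^\sharp f$. For $f\in\ch$ it satisfies
$Hf(x)\in R_1(x^\perp)$. If $l$ and $lw_1,\dots,lw_r$ are linear functions,
the chain rule gives
\begin{equation}\label{E:chain}
H\big(l\,F(w_1,\dots,w_r)\big)=l\sum_{j,k}F_{jk}(w)\,dw_j\,dw_k^\sharp,
\end{equation}
where $F_{jk}$ are the second derivatives of $F$. In particular $Hf(x)$
takes all values in $R_1(x^\perp)$ as $f$ runs through $\ch$.

Identify $R_{n-1}(x^\perp)$ with $\CC$ by means of the metric. The formula
for the mixed volume in terms of mixed discriminants \cite{schneider-book}
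then reads
\begin{equation}\label{E:mv}
[f_0][f_1]\cdots[f_{n-1}]=\int_Sf_0\,Hf_1\cdots Hf_{n-1}.
\end{equation}

\begin{lemma}\label{L:model}
For every $x\neq0$ there is a graded homomorphism
$ev_x\colon\ca\to R(x^\perp)$ with $ev_x[f]=Hf(x)$. If $a\in\ca_k$,
$k\leq n-1$, and $ev_xa=0$ for all $x$, then $a=0$.
\end{lemma}
{\bf Proof.} Let $k\leq n-1$, $a=\sum_j[f_{j1}]\cdots[f_{jk}]$, and
$z=\sum_jHf_{j1}\cdots Hf_{jk}$. By Poincar\'e duality and (\ref{E:mv}),
$a=0$ if and only if $z\,Hh_1\cdots Hh_{n-1-k}\equiv0$ for all $h_i\in\ch$.
By Lemma \ref{L:pieri}(2) this means $z\equiv0$. It remains to use Theorem
\ref{T:knoerr} and $R_n(x^\perp)=0$.\qed

\medskip
For $k\leq n-1$ we identify $a\in\ca_k$ with the form $x\mapsto ev_xa$. This
form is homogeneous of degree $-k$ and is annihilated by $d$ and $d^\sharp$.
Since $[f][|x|]^{n-2}$ is a non-zero multiple of $(\Delta_S+n-1)f$, the
space $\ca_{n-1}$ consists of all smooth functions on $S$ which are
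orthogonal to the linear ones.

Let $\cp_k$ be the $C^\infty(S)$-module of smooth forms $c$, homogeneous of
degree $1-k$, with $c(x)\in R_k(x^\perp)$ for all $x$. Thus $\cp_0=\ch$. As
in \cite{knoerr}, compactness of $S$ gives finitely many $a_j\in\ca_k$ which
span $R_k(x^\perp)$ at every $x$. Then $\cp_k=\sum_j\ch a_j$. For
$k\leq n-2$ we have
\begin{equation}\label{E:potential}
dd^\sharp(fa)=[f]a\quad(f\in\ch,\ a\in\ca_k),\qquad\mbox{so}\qquad
dd^\sharp\cp_k=\ca_{k+1}=\sum_j\ca_1a_j.
\end{equation}

\section{Homomorphisms to finite dimensional algebras.}\label{S:local}

In this section $n\geq3$.

\subsection{Reduction to finite jets.}

Fix $x\in S$. Let $l=\langle x,\cdot\rangle$, and let $\chi\in C^\infty(S)$
be equal to $1$ near $x$ and have small support. For $\xi\in x^\perp$ put
$$w_\xi:=\xi/l,\qquad e_\xi:=\chi\,l\exp(w_\xi)\in\ch.$$
We call these the \emph{test functions at $x$}. For every $N$ their $N$-jets
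span the space of $N$-jets of $\ch$ at $x$.

Suppose that $\pi$ is a linear map on $\ca_1$ and that $\pi[f]$ depends only
on a finite jet of $f$ at $x$. Then $p(\xi):=\pi[e_\xi]$ is a polynomial,
with homogeneous parts $p_r(\xi)=\pi[\chi lw_\xi^r/r!]$. We have
$p_0=p_1=0$, because $l$ and $lw_\xi$ are linear. If $\deg p\leq r$, then
$\pi[f]$ depends only on the $r$-jet of $f$ at $x$.

The next lemma takes the place of a continuity assumption.

\begin{lemma}\label{L:jets}
Let $\lambda$ be a linear map on $\ca_2$, and let $K\subset\ch$ be a
subspace of finite codimension. Assume that $\lambda([f][h])=0$ for all
$f\in\ch$, $h\in K$. Then there are a finite set $Z\subset S$ and an integer
$N$, both of which may be enlarged, with the following properties.

1) If the $N$-jet of $fHh$ vanishes on $Z$, then $\lambda([f][h])=0$.

2) Let $e_\xi$ be test functions at $x\in Z$ whose support contains no other
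point of $Z$. Then $B(\xi,\eta):=\lambda([e_\xi][e_\eta])$ is a polynomial.
If $B_2$ is its part of degree $2$ in $\eta$, then
\begin{equation}\label{E:B}
B(\xi,\eta)=B_2(\xi+\eta,\eta).
\end{equation}
\end{lemma}
{\bf Proof.} Put $\tilde\lambda:=\lambda\circ dd^\sharp$ on $\cp_1$, so that
$\tilde\lambda(fHh)=\lambda([f][h])$. This map vanishes on the span $M$ of
the forms $fHh$ with $f\in\ch$, $h\in K$. Note that $M$ is a
$C^\infty(S)$-submodule. The map $\ch\to\cp_1/M$, $h\mapsto|x|Hh$, vanishes
on $K$ and so has finite rank. For $u\in C^\infty(S)$ we have
$$2h\,q_{du}=H(u^2h)-2uH(uh)+u^2Hh.$$
Hence $h\mapsto|x|h\,q_{du}$ also has finite rank modulo $M$. Finitely many
forms $q_{du}$ span $R_1(x^\perp)$ at every point. Therefore $\cp_1/M$ is
finite dimensional.

The annihilator of $\cp_1/M$ is thus an ideal of finite codimension in
$C^\infty(S)$. It contains a finite product of powers of maximal ideals.
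Each maximal ideal belongs to a point of $S$, and its $(N+1)$-st power
consists of the functions with zero $N$-jet at that point. So for suitable
$Z,N$ the module $M$ contains every element of $\cp_1$ with zero $N$-jet on
$Z$. This proves (1).

By (\ref{E:chain}), $e_\xi He_\eta=l^2\exp(w_{\xi+\eta})\,q_{dw_\eta}$ near
$x$. Hence $B(\xi,\eta)=L(\xi+\eta,\eta)$, where
$$L(\zeta,\eta):=\tilde\lambda\big(\chi l^2\exp(w_\zeta)\,q_{dw_\eta}\big)$$
is a polynomial, homogeneous of degree $2$ in $\eta$. Comparing the terms of
degree $2$ in $\eta$ gives $L=B_2$.\qed

\subsection{Homomorphisms to $R(E)$.}

\begin{proposition}\label{P:point}
Let $\pi\colon\ca\to R(E)$ be a homomorphism of graded $\CC$-algebras with
$\pi(\ca_2)\neq0$. Then there are a unique $x\in S$ and a linear map
$a\colon x^\perp\to E$ of rank at least $2$ such that
$$\pi[f]=(Sym^2a)\big(Hf(x)\big)\quad\mbox{for all }f\in\ch.$$
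\end{proposition}
{\bf Proof.} \underline{Step 1.} We show that $\pi[f]$ depends on a finite
jet at one point.

Apply Lemma \ref{L:jets} to $\lambda=\pi|_{\ca_2}$ and
$K=\{h\,|\,\pi[h]=0\}$. Choose test functions at the points of $Z$ with
disjoint supports. The product $\pi[f]\pi[h]$ depends only on the
$(N+2)$-jets of $f,h$ on $Z$. It vanishes for test functions at different
points. So there is $x\in Z$ such that, with $p(\xi):=\pi[e_\xi]$, the
polynomial $B(\xi,\eta)=p(\xi)p(\eta)$ is not zero. By (\ref{E:B}) and the
symmetry of $B$,
$$4B(\xi,\xi)=B_2(2\xi,2\xi)=B(0,2\xi)=B(2\xi,0)=0.$$
Thus $p(\xi)^2=0$ for all $\xi$.

Choose $\xi_1,\xi_2,\xi_3$ with $B(\xi_i,\xi_j)\neq0$ for $i\neq j$. By
(\ref{E:rank}), $p(\xi_i)=q_{\eta_i}$ with pairwise independent $\eta_i$. A
non-zero quadratic form cannot be divisible by all three $\eta_i$. Hence
\begin{equation}\label{E:ann}
s\in R_1(E),\quad s\,p(\eta)=0\mbox{ for all }\eta
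\quad\Longrightarrow\quad s=0.
\end{equation}
If $f$ has zero $N$-jet at $x$, then $fHe_\eta$ has zero $N$-jet on $Z$. So
$\pi[f]p(\eta)=0$ for all $\eta$, and $\pi[f]=0$. In particular $p$ is a
polynomial, say $p=p_2+\dots+p_r$ with $p_r\neq0$.

\underline{Step 2.} We show that $r=2$.

Formula (\ref{E:B}) and the symmetry of $B$ give
\begin{equation}\label{E:pp}
p(\xi)p(\eta)=p(\xi+\eta)p_2(\eta)=p(\xi+\eta)p_2(\xi).
\end{equation}
Suppose that $r\geq3$. The terms of degree $r$ in $\xi$ in the first
equality give
\begin{equation}\label{E:top}
p_r(\xi)p(\eta)=p_r(\xi)p_2(\eta).
\end{equation}
Hence $p_r(\xi)p_r(\eta)\equiv0$. By (\ref{E:rank}), $p_r(\xi)=c(\xi)s$ with
a fixed $s\neq0$ and a non-zero scalar polynomial $c$. The terms of total
degree $r+2$ in the second equality of (\ref{E:pp}) give
$sp_2(\eta)=sp_2(\xi)$ for all $\xi,\eta$. So $sp_2\equiv0$. By
(\ref{E:top}), $sp\equiv0$, contrary to (\ref{E:ann}).

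Thus $p=p_2$, and $\pi[f]$ is a linear function of $Hf(x)$. It takes the
value $p(\xi)$ at $He_\xi(x)=q_\xi$. Now apply Lemma \ref{L:ufd}(1). The
uniqueness of $x$ is clear.\qed

\section{Graded homomorphisms.}\label{S:graded}
\subsection{Families of Hessians of rank one.}

\begin{lemma}\label{L:pde}
Let $O$ be an open ball in a real vector space $W$. Let $a_\xi$ be smooth
complex $1$-forms on $O$ which depend linearly on $\xi\in\CC^m$ and span a
space of dimension at least $2$ at every point. Assume that
$d\,q_{a_\xi}=0$ for all $\xi$. Then
$$a_\xi=l_0^{1/2}\,d(l_\xi/l_0)$$
for complex affine functions $l_0,l_\xi$, where $l_0$ has no zeros in $O$
and $l_\xi$ depends linearly on $\xi$.
\end{lemma}
{\bf Proof.} Write $a=a_\xi$, and let $v,v',v''\in W\otimes\CC$ be constant
vectors. The assumption says that
$$C(v,v',v''):=\partial_v\big(a(v')a(v'')\big)$$
is symmetric. Fix a point of $O$. If $a(v)=0$ there, then
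$$0=C(v',v,v)=C(v,v,v')=(\partial_va)(v)\,a(v').$$
So the polynomial $(\partial_va_\xi)(v)$ in $(\xi,v)$ vanishes wherever
$a_\xi(v)=0$ and $a_\xi\neq0$. The quadric $\{a_\xi(v)=0\}$ has rank at
least $4$. Hence it is irreducible, and such points are dense in it. We
conclude that
$$(\partial_va)(v)=-\tfrac32\gamma(v)a(v)$$
for a smooth $1$-form $\gamma$ which does not depend on $\xi$. Thus
$C(v,v,v)=-3\gamma(v)a(v)^2$. Differentiate this in $v$ in the direction
$v'$, use $C(v',v,v)=2a(v)(\partial_{v'}a)(v)$, and cancel $a(v)$. In
coordinates we obtain
\begin{equation}\label{E:pde}
\partial_ia_k=-\tfrac12\gamma_ia_k-a_i\gamma_k.
\end{equation}

Put $G_{ik}:=\partial_i\gamma_k+\gamma_i\gamma_k$ and
$\omega_{ij}:=\frac12(G_{ij}-G_{ji})$. By (\ref{E:pde}), the identity
$\partial_j\partial_ia_k=\partial_i\partial_ja_k$ becomes
$a_iG_{jk}-a_jG_{ik}=\omega_{ij}a_k$, that is,
$$a\wedge G(\cdot,v)=a(v)\,\omega.$$
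Apply this at a point to two independent members $a,a'$ of the family. Both
divide $\omega$, so $\omega=\kappa\,a\wedge a'$. The two equations then give
$$G(\cdot,v)=\kappa\big(a(v)a'-a'(v)a\big),$$
which means $G=-\omega$. But $\omega$ is the skew part of $G$. Hence
$\omega=0$ and $G=0$.

It follows that $\gamma=dl_0/l_0$ for a nowhere vanishing function $l_0$,
and $\partial_i\partial_kl_0=l_0G_{ik}=0$. By (\ref{E:pde}) the form
$u:=l_0^{-1/2}a_\xi$ satisfies $\partial_iu_k=-\gamma_iu_k-u_i\gamma_k$. So
$u=dz_\xi$, where we normalize $z_\xi$ to vanish at the center of $O$. The
same equation gives $H(l_0z_\xi)=0$. Put $l_\xi:=l_0z_\xi$.\qed

\subsection{Semilinear homomorphisms.}

For Theorem \ref{T:main1} we have to allow an arbitrary automorphism of the
field $\CC$.

\begin{proposition}\label{P:graded}
Let $\dim V,\dim W\geq3$, and let $\tau$ be an automorphism of the field
$\CC$. Let $\Psi\colon\ca(V)\to\ca(W)$ be a $\tau$-semilinear homomorphism
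of graded rings which is non-zero in degree $2$. Then $\tau$ is the identity
or complex conjugation. If it is the identity, then
$$\Psi[f]=t\,[f\circ g]\quad\mbox{for all }f\in\ch,$$
with a unique injective linear map $g\colon W\to V$ and a unique $t$ of
modulus $1$.
\end{proposition}
{\bf Proof.} \underline{Step 1.} We construct a map of points.

Let $U$ be the set of $y\in W\setminus\{0\}$ such that $ev_y\circ\Psi$ is
non-zero in degree $2$. It is open, and it is non-empty by Lemma
\ref{L:model}. Let $\tau$ act on $R(W^*\otimes\CC)$ coefficientwise with
respect to a basis of $W^*$. For $y\in U$, Proposition \ref{P:point} applies
to $\tau^{-1}\circ ev_y\circ\Psi$ and gives a point $\varphi(y)\in S$.

The map $\varphi\colon U\to S$ is continuous. Indeed, given $y_0\in U$,
there is $f$ supported in an arbitrarily small cone about $\varphi(y_0)$
with $\Psi[f](y_0)\neq0$. For $y$ near $y_0$ we have $\Psi[f](y)\neq0$, so
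$\varphi(y)$ lies in the support of $f$.

\underline{Step 2.} We find the local form of $\Psi$.

Let $y_0\in U$ and $m:=\dim V-1$. Choose linear coordinates $x_0,\dots,x_m$
on $V$ with $x_0(\varphi(y_0))>0$, and put
$\varphi_j:=(x_j/x_0)\circ\varphi$. For $f\in\ch$ write $F(w):=f(1,w)$,
$w\in\RR^m$. By Proposition \ref{P:point} and (\ref{E:chain}), for $y$ near
$y_0$ we have
\begin{equation}\label{E:local}
\Psi[f](y)=\sum_{j,k=1}^m
\tau\big(F_{jk}(\varphi_1(y),\dots,\varphi_m(y))\big)\,s_{jk}(y).
\end{equation}
Here $s_{jk}=s_{kj}$ does not depend on $f$, and
$s_\xi:=\sum\xi_j\xi_ks_{jk}=q_{a_\xi}$, where $\xi\mapsto a_\xi(y)$ is
linear of rank at least $2$.

Take $F$ equal to $w_jw_k/2$ near the relevant point. This shows that
$s_{jk}$ agrees near $y_0$ with an element of $\ca_1(W)$. So $s_\xi$ is
smooth and $d$-closed, and $a_\xi(y)\in y^\perp$. We may choose $a_\xi$
smoothly near $y_0$: take a smooth square root of $s_\xi(v,v)$ for $(\xi,v)$
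near a pair at which it does not vanish.

By Lemma \ref{L:pde}, on a ball about $y_0$ we have
\begin{equation}\label{E:s}
s_\xi=l_0\,q_{dz_\xi},\qquad z_\xi=l_\xi/l_0.
\end{equation}
The condition $dz_\xi(y)\in y^\perp$ reads $l_0(0)l_\xi=l_\xi(0)l_0$. Some
$z_\xi$ is non-constant, so $l_0(0)=0$, and then $l_\xi(0)=0$ for all $\xi$.
Thus $l_0$ and the $l_\xi$ are linear forms. They span a space of dimension
at least $3$.

Put $\psi_\xi:=\sum\xi_j\,\tau\circ\varphi_j$. Take $F$ locally equal to
$\frac16(\sum\tau^{-1}(\xi_j)w_j)^3$ in (\ref{E:local}). We see that
$\psi_\xi s_\xi$ is smooth and $d$-closed. The vectors $\xi$ with
$s_\xi(y_0)\neq0$ span $\CC^m$. So all $\tau\circ\varphi_j$ are smooth near
$y_0$, and
\begin{equation}\label{E:psi}
d\psi_\xi\wedge dz_\xi=0\quad\mbox{for all }\xi.
\end{equation}

\underline{Step 3.} We show that $\varphi$ is not locally constant.

Otherwise $\varphi$ is constant on the component $U_0$ of $U$ containing
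$y_0$. Then (\ref{E:local}) holds on all of $U_0$, and there
$s_\xi=\Psi[f_\xi]$ for fixed $f_\xi\in\ch$. By Step 2 this form is real
analytic near every point of $U_0$. Hence the identity
\begin{equation}\label{E:cont}
l_0^3\,\Psi[f_\xi]=q_{\,l_0dl_\xi-l_\xi dl_0},
\end{equation}
which holds near $y_0$, holds on the closure $\overline{U_0}$ of $U_0$ in
$W\setminus\{0\}$.

Choose $\xi,\eta$ with $l_0,l_\xi,l_\eta$ independent. Let
$y\in\overline{U_0}$ and $l_0(y)\neq0$. By (\ref{E:cont}),
$\Psi([f_\xi][f_\eta])(y)\neq0$. So $y\in U$, and hence $y\in U_0$.
Therefore $U_0$ contains a component of $\{l_0\neq0\}$. The closure of such
a component in $W$ contains the subspace $W_0:=\{y\in W\,|\,l_0(y)=0\}$,
which has codimension $1$ or $2$. On $W_0\setminus\{0\}$, (\ref{E:cont})
gives $l_\xi=l_\eta=0$. But three independent complex linear forms cannot
vanish on a real subspace of codimension at most $2$.

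\underline{Step 4.} We determine $\tau$ and find $g$ locally.

Let $y_0\in U$ be any point near which $\varphi$ is not constant. Take a
small closed ball about $y_0$. Some $\varphi_j$ maps it onto an interval of
positive length. Since $\tau\circ\varphi_j$ is continuous, $\tau$ is bounded
on this interval. An additive function on $\RR$ which is bounded on an
interval is linear. So $\tau$ fixes $\RR$, which proves the first assertion.

From now on $\tau=Id$, so that $\psi_\xi=\sum\xi_j\varphi_j$. By
(\ref{E:psi}) and Lemma \ref{L:ufd}(2), $d\psi_\xi=\kappa\,dz_\xi$ for a
smooth function $\kappa$ independent of $\xi$. Then
$d\kappa\wedge dz_\xi=0$ for all $\xi$, so $\kappa$ is constant near $y_0$.
It is non-zero by the choice of $y_0$. Put $\mu:=\kappa^{-2}l_0$. Then $\mu$
and all $\mu\varphi_j$ are linear forms, and $s_\xi=\mu\,q_{d\psi_\xi}$ by
(\ref{E:s}).

Since $\varphi_j$ is real,
$(\mu\varphi_j)\,\overline\mu=\overline{(\mu\varphi_j)}\,\mu$. Some
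$\mu\varphi_j$ is not proportional to $\mu$, so $\overline\mu$ is
proportional to $\mu$. Thus $\mu=tg_0$, where $|t|=1$ and $g_0$ is a real
linear form with $g_0(y_0)>0$. The linear map
$$g:=(g_0,g_0\varphi_1,\dots,g_0\varphi_m)\colon W\to V$$
has rank at least $3$. By (\ref{E:local}) and (\ref{E:chain}), near $y_0$
\begin{equation}\label{E:goal}
\Psi[f]=t\,H(f\circ g)\quad\mbox{for all }f\in\ch.
\end{equation}

\underline{Step 5.} We extend (\ref{E:goal}) to all of $W\setminus\{0\}$.

Suppose that (\ref{E:goal}) holds at a point $y\notin Ker(g)$. Since
$g^\vee((gy)^\perp)$ has dimension at least $2$, we get $y\in U$ and
$\varphi(y)=gy/|gy|$. Hence the validity of (\ref{E:goal}) on a non-empty
open set determines $g$ up to a positive factor, by Lemma \ref{L:ufd}(2).
The condition $|t|=1$ then determines the pair $(g,t)$.

Let $O$ be the interior of the set of points of $W\setminus Ker(g)$ at which
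(\ref{E:goal}) holds. Let $y\notin Ker(g)$ lie in the closure of $O$. By
continuity (\ref{E:goal}) holds at $y$, so $y\in U$. The map $\varphi$ is
not constant on any open subset of $O$. So Step 4 applies at $y$ and gives a
pair $(g',t')$. It equals $(g,t)$ by the uniqueness just shown, and hence
$y\in O$. Since $W\setminus Ker(g)$ is connected, $O=W\setminus Ker(g)$.

Finally, suppose that $0\neq y\in Ker(g)$. Choose $y'$ and $f$ with
$H(f\circ g)(y')\neq0$. Then
$\Psi[f](y+\varepsilon y')=t\varepsilon^{-1}H(f\circ g)(y')$ is unbounded as
$\varepsilon\to0^+$. This contradicts the smoothness of $\Psi[f]$ at $y$. So
$g$ is injective.\qed

\medskip
{\bf Proof} of Theorem \ref{T:main3}. Put $\Psi:=\Phi\circ\FF_V^{-1}$. The
algebra $\ca(V)$ is generated in degree $1$. So if $\Psi$ vanishes in degree
$2$, it vanishes in all higher degrees. Otherwise Proposition \ref{P:graded}
and (\ref{E:push}) give $\Psi=g^\vee_*\circ\sigma_t$, that is,
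$\Phi=\FF_W\circ g^*\circ\sigma_t$.\qed

\section{Derivations.}\label{S:der}

In this section $n\geq3$, and we prove statements (1)--(3) of Theorem
\ref{T:main2}. We transfer them to $\ca$ by $\FF_V$. Let $x_1,\dots,x_n$ be
linear coordinates on $V$. By (\ref{E:push}), the matrix units of
$\mathfrak{gl}(V)$ become the derivations $X_{ij}$ of $\ca$ with
$X_{ij}[f]=[x_i\partial_jf]$.

\subsection{The kernel of $dd^\sharp$.}

\begin{lemma}\label{L:kernel}
Let $1\leq k\leq n-2$. If $c\in\cp_k$ and $dd^\sharp c=0$, then
$c=\sum_ix_ia_i$ with $a_i\in\ca_k$.
\end{lemma}
{\bf Proof.} Let $\iota=\sum x_j\iota_j$ and
$\iota^\sharp=\sum x_j\iota_j^\sharp$ be the contractions with the Euler
vector field. Directly from the definitions,
$$d\iota^\sharp-\iota^\sharp d=\bb,\qquad
d^\sharp\iota-\iota d^\sharp=\bb^\sharp,\qquad d\bb=-\bb d.$$
Moreover $d^\sharp\iota^\sharp+\iota^\sharp d^\sharp=r+q$ on $(p,q)$-forms
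whose coefficients are homogeneous of degree $r$.

Put $\theta:=d^\sharp c$. Since $\iota c=\iota^\sharp c=\bb^\sharp c=0$, we
get $\iota\theta=0$ and $\iota^\sharp\theta=c$. The coefficients of $\theta$
are homogeneous of degree $-k$, and $d\theta=0$. So $\theta$ is the radial
pullback of a closed $k$-form on $S$ with values in the fixed space
$\wedge^{k+1}V^*\otimes\CC$. As $H^k(S)=0$, we can write $\theta=d\beta$,
where $\beta$ is also a radial pullback. Put $z:=\iota^\sharp\beta$. Then
$$c=\iota^\sharp d\beta=dz-\bb\beta.$$

We have $\iota z=\iota^\sharp z=0$, so $z(x)\in\Lambda^{k-1,k}(x^\perp)$.
The coefficients of $z$ are homogeneous of degree $2-k$. Apply Lemma
\ref{L:pieri}(1) to $E=x^\perp$. A surjection of vector bundles over $S$
splits, so
$$z=\sum_idx_i^\sharp\,c_i+\bb z',\qquad c_i\in\cp_{k-1},\qquad
\sum_ix_ic_i=0,$$
with $z'$ smooth. The last condition expresses that $\sum dx_i\otimes c_i$
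takes values in $x^\perp\otimes R_{k-1}(x^\perp)$.

Let $\rho$ be the projection of Lemma \ref{L:pieri} for $E=V^*\otimes\CC$.
It annihilates the image of $\bb$. Hence $c=\rho(u)$, where
$u:=\sum dx_i^\sharp\,dc_i$. On the other hand
$$0=dd^\sharp\Big(\sum_ix_ic_i\Big)=u+u^\sharp+\sum_ix_i\,dd^\sharp c_i.$$
Applying $\rho$ gives $c=-\frac12\sum x_i\,dd^\sharp c_i$. By
(\ref{E:potential}), $dd^\sharp c_i\in\ca_k$.\qed

\subsection{Derivations of degree at most $n-3$.}

\begin{proposition}\label{P:der}
Let $1\leq k\leq n-3$. The derivations of $\ca$ of degree $k$ are exactly
the maps $\sum_{i,j}a_{ij}X_{ij}$ with $a_{ij}\in\ca_k$.
\end{proposition}
{\bf Proof.} These maps are clearly derivations. Conversely, let $D$ be a
derivation of degree $k$.

\underline{Step 1.} We show that $f\mapsto D[f]$ is a differential operator
of order at most $3$.

Fix $x\in S$ and put $\delta:=ev_x\circ D$. Then
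$$\delta([f][h])=\delta[f]\,Hh(x)+Hf(x)\,\delta[h].$$
So Lemma \ref{L:jets} applies to $\lambda=\delta|_{\ca_2}$ and
$K=\{h\,|\,Hh(x)=0,\ \delta[h]=0\}$. We may assume that $x\in Z$ and
$N\geq2$. If $f$ has zero $N$-jet at $x$, then
$0=\delta([f][e_\eta])=\delta[f]q_\eta$ for all $\eta\in x^\perp$. Since
$k+1<n-1$, Lemma \ref{L:pieri}(2) gives $\delta[f]=0$.

Hence $p(\xi):=\delta[e_\xi]$ is a polynomial, and (\ref{E:B}) reads
$$p(\xi)q_\eta+q_\xi p(\eta)=p(\xi+\eta)q_\eta+q_{\xi+\eta}p_2(\eta).$$
Let $r\geq4$. The terms of total degree $r+2$ give
$$p_r(\xi)q_\eta+q_\xi p_r(\eta)=p_r(\xi+\eta)q_\eta.$$
The left hand side has no terms of degree $3$ in $\eta$. So
$(\partial_\eta p_r)(\xi)\,q_\eta=0$ for all $\xi,\eta$, and
$p_r(\xi+s\eta)q_\eta$ does not depend on $s$. Thus $q_\xi p_r(\eta)=0$ for
all $\xi,\eta$, and $p_r=0$ by Lemma \ref{L:pieri}(2).

So $D[f](x)$ depends only on the $3$-jet of $f$ at $x$. The coefficients of
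this operator are smooth, as one sees by applying it to monomials in local
coordinates.

\underline{Step 2.} We show that $D[f]=dd^\sharp Qf$ for a differential
operator $Q\colon\ch\to\cp_k$ of order at most $1$.

Since $d(D[f])=0$, the third order symbol satisfies $\xi\,p_3(\xi)=0$ for
$\xi\in x^\perp$. By Lemma \ref{L:symbol} it equals $q_\xi P(\xi)$, with $P$
linear and $R_k(x^\perp)$-valued. Multiplication by $q_\xi$ is a bundle map
of constant rank, so $P$ can be chosen to depend smoothly on $x$. Let
$Q_1\colon\ch\to\cp_k$ be a first order operator with symbol $P$.

The operator $f\mapsto D[f]-dd^\sharp Q_1f$ has order at most $2$, and its
values are again $d$-closed. In the same way, subtracting $dd^\sharp Q_0$
with $Q_0$ of order $0$ leaves an operator of order at most $1$. That
operator vanishes, by the cases $r=1$ and $r=0$ of Lemma \ref{L:symbol}. Put
$Q:=Q_1+Q_0$.

\underline{Step 3.} At a point $x$, a function $f\in\ch$ has the same
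$1$-jet as the linear function $df(x)$. So $Qf=\sum_j(\partial_jf)c_j$,
where $c_j:=Qx_j\in\cp_k$. We have $dd^\sharp c_j=D[x_j]=0$. By Lemma
\ref{L:kernel}, $c_j=\sum_ix_ia_{ij}$ with $a_{ij}\in\ca_k$. Now
(\ref{E:potential}) gives
$$D[f]=\sum_{i,j}dd^\sharp\big((x_i\partial_jf)\,a_{ij}\big)
=\sum_{i,j}a_{ij}X_{ij}[f].$$
Two derivations which agree on $\ca_1$ are equal, by Theorem
\ref{T:knoerr}.\qed

\subsection{Derivations of degree $n-2$ and $n-1$.}

A derivation annihilates $\ca_0$. In degree $n-1$ the Leibniz rule imposes
no other condition, which proves statement (3).

A derivation of degree $n-2$ is the same as a pair of linear maps
$D\colon\ca_1\to\ca_{n-1}$ and $\lambda\colon\ca_2\to\ca_n\simeq\CC$ such
that
\begin{equation}\label{E:leibniz}
\beta(f,h)+\beta(h,f)=\lambda([f][h]),\qquad
\mbox{where }\beta(f,h):=\int_Sh\,D[f].
\end{equation}
The pairs with $\lambda=0$ are those for which $\beta$ is skew-symmetric. So
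statement (2) follows from the next proposition.

\begin{proposition}
If (\ref{E:leibniz}) holds, then $D$ and $\lambda$ are continuous. For every
continuous $\lambda$ there is $D$ satisfying (\ref{E:leibniz}).
\end{proposition}
{\bf Proof.} We use the closed graph theorem and a gliding hump argument.
All functions are considered on $S$. If $f,h$ have disjoint supports, then
$[f][h]=0$ by Lemma \ref{L:model}, so $\beta(f,h)=-\beta(h,f)$.

Suppose that $f_\nu\to0$ in $\ch$ and $D[f_\nu]\to\mu\neq0$. Choose disjoint
open balls $O_1,O_2,\ldots\subset S$ and functions $h_i$ supported in $O_i$
with $|h_i|\leq1$ and $\int_Sh_i\mu\neq0$. Let $\chi_i$ be supported in
$O_i$ and equal to $1$ near the support of $h_i$. As $\nu\to\infty$,
$$\beta((1-\chi_i)f_\nu,h_i)=-\beta(h_i,(1-\chi_i)f_\nu)\to0.$$
So $\beta(\chi_if_\nu,h_i)$ has a non-zero limit, while $\chi_if_\nu\to0$.
After rescaling we obtain $u_i$ supported in $O_i$ with
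$$\|u_i\|_{C^i}\leq2^{-i},\qquad |\beta(u_i,h_i)|\geq i+\|D[h_i]\|_{L^1}.$$
The sum $u=\sum u_i$ is smooth, and $|u-u_i|\leq1$. Hence for every $i$
$$\|D[u]\|_{L^1}\geq|\beta(u,h_i)|
=|\beta(u_i,h_i)-\beta(h_i,u-u_i)|\geq i.$$
This is impossible, so $D$ is continuous.

By (\ref{E:potential}), for suitable $a_1,\dots,a_r\in\ca_1$ the continuous
map $\ch^r\to\ca_2$, $(f_j)\mapsto\sum[f_j]a_j$, is onto and hence open. Its
composition with $\lambda$ is continuous by (\ref{E:leibniz}). So $\lambda$
is continuous.

Conversely, let $\lambda$ be continuous. We split it according to
frequencies, as in the construction of a paraproduct. Let $f_r$ denote the
component of $f$ in the spherical harmonics of degree $r$. For some $C,N$,
$$|\lambda([f_r][h_s])|\leq C(1+r)^N(1+s)^N\|f_r\|_{L^2}\|h_s\|_{L^2}.$$
Put
$$\beta(f,h):=\sum_{r>s}\lambda([f_r][h_s])
+\frac12\sum_r\lambda([f_r][h_r]).$$
Then $\beta(f,h)+\beta(h,f)=\lambda([f][h])$, and $\beta$ vanishes if either
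argument is linear. The norm of $\beta(f,\cdot)$ on the harmonics of degree
$s$ is at most
$$C(1+s)^N\sum_{r\geq s}(1+r)^N\|f_r\|_{L^2},$$
which decreases faster than any power of $s$. So $\beta(f,\cdot)$ is
integration against a smooth function orthogonal to the linear ones. This
function is the required element $D[f]\in\ca_{n-1}$.\qed

\section{Characterization of the Fourier transform.}\label{S:proofs}

Put $\mm^k:=\bigoplus_{l\geq k}\ca_l$. The ideal $\mm=\mm^1$ is the set of
non-invertible elements, and also the set of nilpotent ones. By Theorem
\ref{T:knoerr}, $\mm^k$ is its $k$-th power.

\subsection{Multiplicative bijections.}

{\bf Proof} of Theorem \ref{T:main1}. The bijection
$\Psi:=\Phi\circ\FF_V^{-1}$ of $\ca$ is multiplicative. So it fixes $0$ and
$1$ and maps $\mm$ onto $\mm$.

\underline{Step 1.} For $a,a'\in\ca$ and $0\leq k\leq n$ we have
$a-a'\in\mm^{k+1}$ if and only if
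$$ab_1\cdots b_{n-k}=a'b_1\cdots b_{n-k}\quad
\mbox{for all }b_1,\dots,b_{n-k}\in\mm.$$
The condition is clearly necessary. Suppose that the lowest non-zero
component of $a-a'$ has degree $j\leq k$. By Poincar\'e duality the product
of $a-a'$ with some $n-j$ elements of $\ca_1$ is non-zero. The first $n-k$
of them violate the condition.

This criterion involves only multiplication. Hence $\Psi$ and $\Psi^{-1}$
preserve congruence modulo each $\mm^{k+1}$. So $\Psi$ induces bijections
$\Psi_k$ of $\ca_k=\mm^k/\mm^{k+1}$, with $\Psi_k(0)=0$ and
$$\Psi_{k+l}(ab)=\Psi_k(a)\Psi_l(b).$$
Write $\tau:=\Psi_0\colon\CC\to\CC$. Then $\Psi_k(ca)=\tau(c)\Psi_k(a)$ for
$c\in\CC$.

\underline{Step 2.} We show that the maps $\Psi_k$ are additive.

Let $a,a'\in\ca_k$ be linearly independent. If $\Psi_{n-k}(b)$ annihilates
$\Psi_k(a)$ and $\Psi_k(a')$, then $ab=a'b=0$. So it also annihilates
$\Psi_k(a+a')$. Since $\Psi_{n-k}$ is onto, Poincar\'e duality gives
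$$\Psi_k(a+a')=\alpha\Psi_k(a)+\alpha'\Psi_k(a')$$
for some $\alpha,\alpha'\in\CC$. Multiply this by $\Psi_{n-k}(b)$, where
$ab\neq0$ and $a'b=0$. We get $\alpha=1$, and similarly $\alpha'=1$.

As $b$ varies, $(ab,a'b)$ runs through $\ca_n\times\ca_n$. So the same
multiplication shows that $\Psi_n$ is additive. Hence $\tau$ is additive,
and it is an automorphism of the field $\CC$. This gives additivity of all
$\Psi_k$ on linearly dependent pairs as well.

\underline{Step 3.} Thus $\bigoplus_k\Psi_k$ is a $\tau$-semilinear graded
automorphism of $\ca$. By Proposition \ref{P:graded}, $\tau$ is the identity
or complex conjugation. In the first case
$\bigoplus_k\Psi_k=g^\vee_*\circ\sigma_t$ for unique $g,t$, and
(\ref{E:push}) gives the assertion. In the second case apply the first one
to the multiplicative bijection $\phi\mapsto\Phi(\overline\phi)$.\qed

\subsection{Linear isomorphisms.}

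{\bf Proof} of Theorem \ref{T:main2}. The endomorphism
$\Psi:=\Phi\circ\FF_V^{-1}$ takes nilpotent elements to nilpotent ones. So
it preserves each $\mm^k$ and induces a graded endomorphism $\Psi^{gr}$.
This is non-zero in degree $n$ by assumption. By Theorem \ref{T:main3},
$\Psi^{gr}=g^\vee_*\circ\sigma_t$ with $g\in GL(V)$.

Put $\Theta:=(\Psi^{gr})^{-1}\circ\Psi$. Then $\Theta-Id$ maps $\mm^k$ to
$\mm^{k+1}$. So $\Theta$ is bijective, and $\Theta=\exp D$ for a unique
linear map $D$ with $D\mm^k\subset\mm^{k+1}$ for all $k$. The identity
$$e^{sD}(ab)=e^{sD}(a)\,e^{sD}(b)$$
is polynomial in $s$ and holds for positive integers $s$. Hence it holds for
all $s$, and $D$ is a derivation. Its homogeneous components are derivations
of degrees $1,\dots,n-1$. This gives the representation and its uniqueness.

Conversely, the exponential of a nilpotent derivation is an automorphism.
Statements (1)--(3) were proved in Section \ref{S:der}.\qed

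\subsection{Applications.}

{\bf Proof} of Corollary \ref{C:main}. (1) A $GL(V)$-equivariant linear map
is graded, because the homotheties act by distinct characters in distinct
degrees. So let $\Phi=\FF_V\circ g^*\circ\sigma_t$ commute with $SO(n)$. By
the uniqueness of $g$, it commutes with $SO(n)$. As $n\geq3$, we get
$g=\pm s\,Id$ with $s>0$, that is, $g^*=\sigma_s\circ\ce^\epsilon$.

The maps $\FF_V\circ\sigma_t\circ\ce^\epsilon$ with $t\in\CC^*$ are pairwise
distinct and $GL(V)$-equivariant. The family $\{\FF_V\}$ is natural by
(\ref{E:push}). So the natural families $\{\Phi_V\}$ are those with
$(t,\epsilon)$ independent of $V$. On $Val_k^{sm}(V)$ we have
$$(\Phi_{V^*}\otimes Id)\circ\Phi_V=t^{n-k}t^k\,\ce^{2\epsilon+1}=t^n\ce.$$
Thus the Plancherel type formula holds if and only if $t^n=1$. This leaves
$2n$ pairs $(t,\epsilon)$.

(2) An isomorphism of the real algebras preserves the powers of the maximal
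ideal, so it induces a graded one. First let $n=2$. The convolution square
of $MV(\bullet,f)$ is a non-zero constant times $MV(f,f)$. By
\cite[Proposition 2.2]{alesker-product}, its square under the product is a
non-zero constant times $MV(f,f(-\,\cdot))$. Up to constant factors, these
quadratic forms on real functions are
$$\sum_r(1-r^2)|\hat f(r)|^2\qquad\mbox{and}\qquad
\sum_r(-1)^r(1-r^2)|\hat f(r)|^2.$$
The first has positive index $1$, while both indices of the second are
infinite. So there is no isomorphism.

Now let $n\geq3$. By Theorem \ref{T:main3}, the complexification of a graded
real isomorphism is $\FF_V\circ g^*\circ\sigma_t$. Since $g^*$ is real,
$\FF_V\circ\sigma_t$ takes real elements to real ones. Let $j\colon L\to V$
be the inclusion of a plane. By (\ref{E:push}) the maps $j^\vee_*$ and $j^*$
are onto, and both commute with conjugation. Again by (\ref{E:push}),
$\FF_L\circ\sigma_t$ takes real elements to real ones. This contradicts the
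case $n=2$.

(3) By Poincar\'e duality, a relation $\sum_j[f_{j1}]\cdots[f_{jk}]=0$ holds
if and only if
$$\sum_jMV(f_{j1},\dots,f_{jk},h_1,\dots,h_{n-k})=0$$
for all $h_i\in\ch$. So the given bijection of $\ca_1$ extends to a graded
automorphism of $\ca$. By Proposition \ref{P:graded} it is
$f\mapsto t\,f\circ g$ with $|t|=1$. This map multiplies the mixed volume by
$t^n|\det g|$. Hence $|\det g|=1$ and $t^n=1$.\qed

\end{document}
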